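\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[centering,left=2.4cm,right=2.4cm,top=2.6cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
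\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks[4]

\title[Blow-up for quasi-incompressible Navier--Stokes/Cahn--Hilliard]{Finite-time blow-up for quasi-incompressible Navier--Stokes/Cahn--Hilliard flows with the Flory--Huggins potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 35B44, 76T06, 35Q30}
\keywords{Navier--Stokes/Cahn--Hilliard, quasi-incompressible, two-phase flows, logarithmic potential, blow-up, separation property}

\begin{document}

\begin{abstract}
We prove that the quasi-incompressible Navier--Stokes/Cahn--Hilliard system with mass-averaged velocity and Flory--Huggins potential is not globally well-posed in the class of strong solutions. This holds on the two- and three-dimensional torus, for every nonzero density difference. Any smooth initial state separated from the pure phases can be made to blow up by adding a smooth divergence-free vortex with arbitrarily small support. In three dimensions the vortex can also have arbitrarily small energy. At the blow-up time the order parameter reaches a pure phase at exactly one point, the pressure diverges logarithmically, and the acceleration becomes unbounded. No strong solution exists beyond this time, even if contact with the pure phases on a null set is allowed. The result extends to the model of Lowengrub and Truskinovsky. It contrasts with model H and the Abels--Garcke--Gr\"un model, which are globally regular in two dimensions. The proof compares the flow with free transport, using a high-order energy estimate with a controlled rate of growth and a topological selection of the vortex.
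\end{abstract}

\maketitle

\section{Introduction}

This article concerns the breakdown of smooth solutions in a \textit{diffuse interface model} for two incompressible viscous fluids of different densities. On $\bbt^d=\bbr^d/2\pi\mathbb{Z}^d$, $d\in\{2,3\}$, we consider the quasi-incompressible Navier--Stokes/Cahn--Hilliard system
\begin{subequations}\label{model}
\begin{align}
\partial_t(\rho\bu)+\Div(\rho\bu\otimes\bu)&=\Div S(\phi,\bbd\bu)-\nabla p-\phi\nabla\mu,\label{model-1}\\
\Div\bu&=\alpha\Delta\mu_p,\label{model-2}\\
\partial_t\phi+\Div(\phi\bu)&=\Delta\mu_p,\label{model-3}\\
\mu&=F'(\phi)-\Delta\phi,\qquad \mu_p=\mu+\alpha p,\label{model-4}\\
\rho&=\frac{1-\alpha\phi}{1+\alpha},\label{model-5}
\end{align}
\end{subequations}
with $(\bu,\phi)|_{t=0}=(\bu_0,\phi_0)$. The order parameter $\phi$ is the difference of the volume fractions, and $\phi=1$ is the pure light fluid. The other unknowns are the mass-averaged velocity $\bu$, the chemical potential $\mu$ and the pressure $p$, which we normalize by $\int_{\bbt^d}\mu_p\dx=0$. The number $\alpha\in(0,1)$ is the difference of the two densities divided by their sum. The viscous stress is
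\[
S(\phi,\bbd\bu)=2\eta(\phi)\bbd\bu-\tfrac23\eta(\phi)(\Div\bu)\bI,\qquad \bbd\bu=\tfrac12(\nabla\bu+\nabla\bu^\top).
\]
Our main interest is in the Flory--Huggins potential
\begin{equation}\label{FH}
F(z)=\frac{\vartheta}{2}\big[(1+z)\log(1+z)+(1-z)\log(1-z)\big]-\frac{\vartheta_0}{2}z^2,\qquad \vartheta,\vartheta_0>0.
\end{equation}
Smooth solutions obey the energy law
\begin{equation}\label{energy}
\ddt\int_{\bbt^d}\Big(\frac12\rho|\bu|^2+\frac12|\nabla\phi|^2+F(\phi)\Big)\dx=-\int_{\bbt^d}\big(S(\phi,\bbd\bu):\bbd\bu+|\nabla\mu_p|^2\big)\dx .
\end{equation}
Derivations of \eqref{model} can be found in \cite{SYW,SRS,EZAS}.

\subsection{Literature review and current contribution}

For matched densities, \eqref{model} becomes model H \cite{HH}. With the potential \eqref{FH} and in two dimensions, model H has global strong solutions for large data, and these stay away from the pure phases \cite{AbelsARMA,GMT}. The model of Abels, Garcke and Gr\"un \cite{AGG2012} treats unmatched densities by means of a solenoidal volume-averaged velocity. It is also globally well-posed in two dimensions \cite{Giorgini,AGG2024}.

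Models with mass-averaged velocity go back to Lowengrub and Truskinovsky \cite{LT}. Their analysis is less complete, because the pressure appears in the diffusive flux. Local strong solutions were obtained by Abels \cite{Abels2012} for the model of \cite{LT}, and by Fei, Fei, Han and Liu \cite{FFHL2024} for \eqref{model}. The first global weak solutions needed a regular potential and a stronger gradient energy, of $p$-Laplace type in \cite{Abels2009} and of fractional order $s>\frac32$ in \cite{FFHL2025}. The latter work also proves convergence to model H as $\alpha\to0$. It identifies the low regularity of the pressure as the central obstacle and asks for a treatment of \eqref{FH}. Abels, Garcke and Wittmann \cite{AGW} handled \eqref{FH} in a related model without inertia. Fei, Fei, Liu and Wu \cite{FFLW} then constructed weak solutions of \eqref{model} with $p\in L^1$, for a viscosity proportional to $\rho$ and for potentials that blow up at $\pm1$ like a sufficiently large power. Their assumptions exclude \eqref{FH}.

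These works leave two basic questions open. Does the logarithmic potential keep smooth solutions of \eqref{model} smooth and separated from $\pm1$, at least in two dimensions? Is the poor control of the pressure only a weakness of the available methods? We show that the answer to both is no. To our knowledge, this is the first proof of singularity formation from smooth data for \eqref{model} or for the model of \cite{LT}.

As observed in \cite{FFLW}, system \eqref{model} can be written as a compressible Navier--Stokes--Korteweg system. For such systems, global regularity is known for special density-dependent coefficients \cite{HMZ}. Three-dimensional implosions are constructed in \cite{HG}, after the work \cite{MRRS} on fluids without capillarity. The singularity found here is of another kind, since density and velocity remain bounded, and it occurs already in two dimensions. We also mention the viscous Cahn--Hilliard equation with inertia and a singular potential. For it, Scala and Schimperna \cite{SS} introduced weak solutions whose time derivative is allowed to jump.

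Two ideas in our proof come from other equations. Flat blow-up profiles selected by a topological argument appear in \cite{BK} for the semilinear heat equation and in \cite{CGM,OP} for perturbations of the Burgers equation. Oh and Pasqualotto \cite{OP} use flatness, as we do, to make dissipation and dispersion perturbative. High-order energies that may grow at a rate independent of the number of derivatives are used in the study of big bang singularities \cite{FRS}.

\subsection{Main results and ideas}

We work with the following class of coefficients.

\begin{assumption}\label{ass:main}
Let $\alpha\in(0,1)$, let $\eta\in C^\infty([-1,1])$ be positive, and let $F\in C^\infty(-1,1)$. There are $\gamma\in[0,1)$, $K\geq0$ and constants $C_j$ such that $H=F''+K$ satisfies, in a left neighborhood of $z=1$,
\[
1\leq H(z)\leq C_0(1-z)^{-1-\gamma},\qquad |H^{(j)}(z)|\leq C_jH(z)(1-z)^{-j}\quad(j\geq1).
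\]
\end{assumption}

The potential \eqref{FH} satisfies this with $\gamma=0$. The more singular potentials $-(1-z^2)^{1-\gamma}-\frac{\vartheta_0}{2}z^2$ satisfy it for $0<\gamma<1$.

\begin{definition}\label{def:sol}
We distinguish three kinds of solutions of \eqref{model}.
\begin{enumerate}
\item A \emph{classical solution} on $[0,T)$ is a $C^\infty$ solution on $\bbt^d\times[0,T)$ with $|\phi|<1$ everywhere.
\item A \emph{strong solution} on $[0,T']$ is a distributional solution with $|\phi|<1$ a.e., $p,\mu\in L^2(0,T';H^1)$ and
\begin{equation}\label{strong}
\bu\in H^1(0,T';L^2)\cap L^2(0,T';H^2),\qquad \phi\in H^1(0,T';H^1)\cap L^2(0,T';H^3).
\end{equation}
\item A \emph{weak solution} on $(0,T')$ is a distributional solution with $|\phi|<1$ a.e.\ and
\begin{gather*}
\bu\in L^\infty(0,T';L^2)\cap L^2(0,T';H^1),\qquad \phi\in L^\infty(0,T';H^1)\cap L^2(0,T';H^2),\\
F(\phi)\in L^\infty(0,T';L^1),\qquad \mu_p\in L^2(0,T';H^1),\qquad p,F'(\phi)\in L^1(0,T';L^1).
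\end{gather*}
As in \cite{FFLW}, the capillary force is then read as
\begin{equation}\label{capillary}
\phi\nabla\mu=\Div\big(\nabla\phi\otimes\nabla\phi+(\phi\mu-\tfrac12|\nabla\phi|^2-F(\phi))\bI\big).
\end{equation}
\end{enumerate}
\end{definition}

Smooth data with $|\phi_0|<1$ generate a unique maximal classical solution, see Lemma \ref{lem:local}. Our first result is that its life span can be finite.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, let Assumption \ref{ass:main} hold, and let $n$ be an even integer with $n(1-\gamma)\geq6$. Fix $x_0\in\bbt^d$ and smooth $(\bu_*,\phi_0)$ with $|\phi_0|<1$. Then there are $\delta,C>0$ such that for every $r\in(0,\delta]$ there is a smooth vector field $\bw_r$ with
\begin{equation}\label{vortex}
\Div\bw_r=0,\qquad \operatorname{supp}\bw_r\subset B(x_0,Cr),\qquad \|\bw_r\|_{L^2}\leq Cr^{\frac d2-1},
\end{equation}
for which the classical solution of \eqref{model} with data $(\bu_*+\bw_r,\phi_0)$ has life span exactly $T=\delta r^2$. Moreover, there is $x_*\in B(x_0,Cr)$ such that the following holds, with constants that may depend on $r$.
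\begin{enumerate}[label=\textup{(\roman*)}]
\item On $\bbt^d\times[0,T)$ one has $\inf\phi>-1$ and
\[
1-\phi(x,t)\approx T-t+|x-x_*|^n.
\]
\item The pair $(\bu,\phi)$ is bounded in $C^2\times C^{n+1}$ and converges in $C^1\times C^n$ as $t\to T$. The limit satisfies $\Div\bu(x_*,T)>0$.
\item If $F$ is the potential \eqref{FH}, then, as $t\to T$,
\[
p(x,t)=\frac{\vartheta}{2\alpha}\log\big(T-t+|x-x_*|^n\big)+O(1),\qquad \|\partial_t\bu(t)\|_{L^\infty}\approx(T-t)^{-1/n}.
\]
\end{enumerate}
\end{theorem}

Loss of separation at one point does not by itself exclude a strong continuation. The second result does.

\begin{theorem}\label{thm:cont}
Take the data of Theorem \ref{thm:main}, and let $T'>T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no strong solution of \eqref{model} on $[0,T']$ with these data.
\item Let $1<q\leq2$ and $n(1-\frac1q)>4+\frac d2$. If a weak solution on $(0,T')$ agrees with the classical one on $(0,T)$, then neither $p$ nor $F'(\phi)$ belongs to $L^q(0,T';L^1(\bbt^d))$.
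\end{enumerate}
\end{theorem}

Since $n$ may be taken arbitrarily large, (ii) applies to any given $q\in(1,2]$. So for \eqref{FH} no general existence theory can provide $p\in L^q$ with $q>1$ for solutions that extend the classical ones, even if the data are smooth.

The third result concerns the Lowengrub--Truskinovsky model for the mass fraction difference $c$:
\begin{equation}\label{LT}
\begin{gathered}
\rho(\partial_t\bu+\bu\cdot\nabla\bu)=\Div S(c,\bbd\bu)-\nabla p-\Div(\rho\nabla c\otimes\nabla c),\qquad \partial_t\rho+\Div(\rho\bu)=0,\\
\rho(\partial_tc+\bu\cdot\nabla c)=\Delta\mu,\qquad \mu=F'(c)-\rho^{-1}\Div(\rho\nabla c)+b_1p,\qquad \rho^{-1}=b_0+b_1c,
\end{gathered}
\end{equation}
where $b_0>b_1>0$.

\begin{theorem}\label{thm:LT}
Let $F$ be given by \eqref{FH}, and let $\eta\in C^\infty([-1,1])$ be positive. With $c$ in place of $\phi$, Theorem \ref{thm:main} without part \textup{(iii)} and Theorem \ref{thm:cont}\textup{(i)} hold for \eqref{LT}.
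\end{theorem}

We add some comments on these statements.

\begin{remark}
One may take $\bu_*=0$ and $\phi_0$ constant, that is, a uniform mixture stirred by a solenoidal vortex. For these data, model H and the Abels--Garcke--Gr\"un model keep $\phi$ constant and reduce to the incompressible Navier--Stokes equations, which are globally regular for $d=2$. The choice of the mean velocity therefore decides whether the two-dimensional problem is globally well-posed.
\end{remark}

\begin{remark}
For $d=3$ we have $\|\bw_r\|_{L^2}\to0$ as $r\to0$. Hence smooth blow-up data are dense in $L^2\times\{\phi\in H^1:|\phi|\leq1\}$, and no equilibrium has an energy neighborhood of globally regular data. This also bears on the incompressible limit. Given smooth separated data $(\bu_0,\phi_0)$ for model H, there are solenoidal $\bu_0^\alpha$ with $\|\bu_0^\alpha-\bu_0\|_{L^2}\leq\alpha$ for which the life span of \eqref{model} is at most $\alpha$. Thus data that are well-prepared in the energy norm, as in \cite[Section 5]{FFHL2025}, need not give classical solutions on a common time interval.
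\end{remark}

\begin{remark}
The range $\gamma<1$ is optimal for Theorem \ref{thm:main}, up to the endpoint. If $F(z)\gtrsim(1-z)^{1-\gamma}$ near $z=1$ with $\gamma>1$, then (i) contradicts \eqref{energy} as soon as $n(\gamma-1)\geq d$. We do not decide whether other singularities occur for such potentials, which include those of \cite{FFLW}. Nor do we claim that the blow-up is stable, since our construction adjusts finitely many parameters in the vortex.
\end{remark}

The mechanism is centrifugal separation. A vortex $\bU$ of large Reynolds number first evolves almost by free transport, $y\mapsto y+t\bU(y)$. Although $\Div\bU=0$, this map has Jacobian $1+t^2g(y)$, with $g>0$ in the core. Heavy fluid leaves the core, and the density falls to that of the light fluid in finite time. The difficulty is that the pressure resisting this motion becomes infinite, however small its prefactor.

We overcome this by making the contact flat, of order $n$. With $\tau$ the remaining time, the singular region then has width $\ell=\tau^{1/n}$. This is much larger than the viscous length $\tau^{1/2}$ and the acoustic length $\tau^{(1-\gamma)/2}$, so all forces have a small effect on the particle paths. Two steps make this rigorous. Lemma \ref{lem:top} bounds the derivatives of the solution on the scale $\ell$. Lemma \ref{lem:shoot} selects a vortex for which the flatness persists up to the final time.

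\subsection{Outline}
Section \ref{sec:prelim} fixes the notation and reduces both models to one Korteweg system. Section \ref{sec:vortex} introduces the rescaled problem and the initial vortex. The uniform estimates are derived in Section \ref{sec:estimates}. Theorem \ref{thm:main} is proved in Section \ref{sec:blowup}, and Theorems \ref{thm:cont} and \ref{thm:LT} in Section \ref{sec:cont}. The appendix contains interpolation inequalities and the local theory.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the spatial $L^2$ and $L^\infty$ norms, and $\nabla^kf$ for the collection of all $\partial^\beta f$ with $|\beta|=k$. The relation $A\lesssim B$ means $A\leq CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. On a torus, $|x-x'|$ denotes the distance. We put $D_t=\partial_t+\bu\cdot\nabla$ and $\bbq=\nabla\Delta^{-1}\Div$. For $d\leq3$ and periodic $\bv$,
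\begin{equation}\label{Korn}
\int S(\cdot,\bbd\bv):\nabla\bv\dx\geq2\inf\eta\int\Big(|\bbd\bv|^2-\frac13(\Div\bv)^2\Big)\dx\geq\inf\eta\,\|\nabla\bv\|^2 .
\end{equation}

We treat \eqref{model} and \eqref{LT} together, as instances of
\begin{equation}\label{K}
\begin{aligned}
\partial_t\rho+\Div(\rho\bu)&=0,\\
D_t\bu&=\rho^{-1}\Div S(\rho,\bbd\bu)-b\rho^{-1}\bbq\bu+\nabla\cK(\rho)-\nabla W'(\rho).
\end{aligned}
\end{equation}
Here $\cK(\rho)=\Div(\kappa(\rho)\nabla\rho)-\frac12\kappa'(\rho)|\nabla\rho|^2$, and $\eta$ is now regarded as a function of $\rho$. Classical solutions of \eqref{K} are required to satisfy $\rho_-<\rho<\rho_+$.

\begin{assumption}\label{ass:K}
Let $0<\rho_-<\rho_+$ and $b\geq0$. Let $\eta,\kappa\in C^\infty([\rho_-,\rho_+])$ be positive, and let $W\in C^\infty(\rho_-,\rho_+)$. There are $\gamma\in[0,1)$ and $K\geq0$ such that $h=W''+K$ satisfies, in a right neighborhood of $\rho_-$,
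\begin{equation}\label{h}
1\leq h(\rho)\leq C_0(\rho-\rho_-)^{-1-\gamma},\qquad |h^{(j)}(\rho)|\leq C_jh(\rho)(\rho-\rho_-)^{-j}\quad(j\geq1).
\end{equation}
\end{assumption}

After enlarging $K$ and the $C_j$, the bounds \eqref{h} hold on $(\rho_-,\rho^*]$ for any given $\rho^*<\rho_+$.

The first part of the next lemma is the reduction used in \cite{FFLW}.

\begin{lemma}\label{lem:reduction}
Consider classical solutions, or strong solutions on a time interval where the order parameter stays away from $\pm1$. Then \eqref{model} under Assumption \ref{ass:main}, and \eqref{LT} with the potential \eqref{FH}, are each equivalent to a system \eqref{K} satisfying Assumption \ref{ass:K}. The exponent $\gamma$ is unchanged, and $\rho-\rho_-$ is comparable to $1-\phi$, respectively $1-c$.
\end{lemma}

\begin{proof}
For \eqref{model}, equations \eqref{model-2}, \eqref{model-3} are equivalent to the continuity equation together with $\nabla\mu_p=\alpha^{-1}\bbq\bu$. Hence
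\[
\nabla p+\phi\nabla\mu=\alpha^{-2}\bbq\bu-\frac{1+\alpha}{\alpha}\rho\nabla\mu .
\]
Put $W(\rho)=F(\phi)$ and $\kappa=(1+\alpha)^2/\alpha^2$. Then $-\frac{1+\alpha}{\alpha}\mu=W'(\rho)-\kappa\Delta\rho$. This gives \eqref{K} with $b=\alpha^{-2}$, $\rho_-=\frac{1-\alpha}{1+\alpha}$ and $\rho_+=1$. Assumption \ref{ass:K} follows from $W''=\kappa F''$. Conversely, a solution of \eqref{K} gives a solution of \eqref{model} through
\begin{equation}\label{pressure}
\mu_p=\alpha^{-1}\Delta^{-1}\Div\bu,\qquad p=\alpha^{-1}\big(\mu_p+\Delta\phi-F'(\phi)\big).
\end{equation}

For \eqref{LT}, the continuity equation reads $\Div\bu=b_1\rho D_tc$. So the equation for $c$ is equivalent to $\nabla\mu=b_1^{-1}\bbq\bu$. Put
\[
\mu_0=F'(c)-\rho^{-1}\Div(\rho\nabla c),\quad e=F(c)+\tfrac12|\nabla c|^2,\quad W=\rho F(c),\quad \kappa=b_1^{-2}\rho^{-3}.
\]
Then $\rho e=W+\frac12\kappa|\nabla\rho|^2$. Taking the variational derivative with respect to $\rho$ gives $W'-\cK=e-\mu_0/(b_1\rho)$. It follows that
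\[
\rho\nabla(W'-\cK)=\rho\nabla e-\rho\mu_0\nabla c-b_1^{-1}\nabla\mu_0=\Div(\rho\nabla c\otimes\nabla c)+\nabla p-b_1^{-2}\bbq\bu .
\]
This gives \eqref{K} with $b=b_1^{-2}$ and $\rho_\mp=(b_0\pm b_1)^{-1}$. Finally, $W''=\kappa F''(c)$ satisfies \eqref{h} with $\gamma=0$.
\end{proof}

The core of the paper is the following statement.

\begin{theorem}\label{thm:K}
Let Assumption \ref{ass:K} hold. Then Theorem \ref{thm:main} without part \textup{(iii)} holds for \eqref{K} and every smooth $\rho_0$ with values in $(\rho_-,\rho_+)$. Here $\phi$, $1-\phi$ and $\inf\phi>-1$ are replaced by $\rho$, $\rho-\rho_-$ and $\sup\rho<\rho_+$.
\end{theorem}

\section{Rescaled Problem and Initial Vortex}\label{sec:vortex}

Fix $n$, $x_0$, $\rho_0$ and $\bu_*$ as in Theorem \ref{thm:K}, and let $0<r\leq\delta\ll1$. We replace the unknowns by
\[
\rho(x_0+rx,\delta r^2t)\qquad\text{and}\qquad\delta r\,\bu(x_0+rx,\delta r^2t),
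\]
and keep the names $\rho,\bu$. They live on $\bbt_r=\bbr^d/(2\pi/r)\mathbb{Z}^d$ and solve
\begin{equation}\label{R}
\begin{gathered}
\partial_t\rho+\Div(\rho\bu)=0,\qquad D_t\bu=\bff,\\
\bff\coloneqq\delta\rho^{-1}\Div S(\rho,\bbd\bu)-\delta r^2b\rho^{-1}\bbq\bu+\delta^2\nabla\cK(\rho)-\delta^2r^2\nabla W'(\rho).
\end{gathered}
\end{equation}
The blow-up time will be $t=1$. We set
\[
\tau=1-t,\qquad\ell=\tau^{1/n},\qquad v=\rho-\rho_- .
\]

Until the end of the proof of Lemma \ref{lem:shoot}, the constants $C$ and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$, $n$, the coefficients and $(x_0,\rho_0,\bu_*)$. Two further parameters $N$ and $M$ will be introduced. A constant $C_N$ may also depend on $N$, and a constant $C_M$ on both $N$ and $M$. \emph{No constant depends on $\delta$, $r$ or $t$, or on the parameter $\ba$ of Lemma \ref{lem:data}.}

Define $g_0>0$ by $\rho_0(x_0)=\rho_-(1+g_0)$. Choose $\iota\in(0,\frac12]$ and $\rho^*$ such that
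\[
\max\Big\{\max\rho_0,\frac{\rho_0(x_0)}{1-\iota}\Big\}<\rho^*<\rho_+ ,
\]
and fix $K$ so that \eqref{h} holds on $(\rho_-,\rho^*]$. Let $\nabla'$ and $\Delta'$ act on $y'=(y_1,y_2)$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, with a zero third component if $d=3$. For any function $\psi$, the field $\nabla^\perp\psi$ is solenoidal, and
\begin{equation}\label{det}
\det(\bI+t\nabla\nabla^\perp\psi)=1+t^2\det\nabla'^2\psi .
\end{equation}

\begin{lemma}\label{lem:U}
There are $R_0>0$ and $\psi\in C_c^\infty(B_{R_0})$ such that $g\coloneqq\det\nabla'^2\psi$ satisfies
\[
g\geq-\iota,\qquad g_0-g(y)\approx\min\{1,|y|^n\},\qquad \nabla'^2\psi=\sqrt{g_0}\,\bI+O(|y|^n).
\]
\end{lemma}

\begin{proof}
Choose a nonincreasing $\Theta\in C_c^\infty([0,\infty))$ with $\Theta(q)=1-q^{n/2}$ near $0$ and $q|\Theta'(q)|\leq\iota/(2g_0)$. This is possible because $1/q$ is not integrable at infinity. Put
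\[
\psi(y)=-\frac{\sqrt{g_0}}{2}\int_{|y|^2}^\infty\Theta(q)\,\mathrm{d}q .
\]
With $\Theta$ and $\Theta'$ evaluated at $|y|^2$, we find
\[
\nabla'^2\psi=\sqrt{g_0}\,(\Theta\bI+2\Theta'y'\otimes y'),\qquad g_0-g=g_0(1-\Theta^2)+2g_0\Theta|\Theta'||y'|^2 .
\]
All three claims follow.
\end{proof}

Set $\bU=\nabla^\perp\psi$. Under free transport by $\bU$, the constant density $\rho_0(x_0)$ becomes $\rho_0(x_0)/(1+t^2g)$. This reaches $\rho_-$ for the first time at $t=1$, and only at $y=0$. We now embed $\bU$ in a family of vortices that can produce any small jet of order $n-1$ of the final density.

\begin{lemma}\label{lem:data}
Let $\delta$ be small and $r\leq\delta$, and let $\mathcal{B}=\{\ba=(a_\beta)_{|\beta|<n}:|\ba|\leq\delta^{1/4}\}$. There is a continuous map $\mathcal{B}\ni\ba\mapsto\psi_{\ba}\in C_c^\infty(B_{R_0})$, with $\|\psi_{\ba}-\psi\|_{C^k}\leq C_k\delta^{1/4}$ for every $k$, such that the data
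\begin{equation}\label{data}
\rho^0(y)=\rho_0(x_0+ry),\qquad\bu^0(y)=\nabla^\perp\psi_{\ba}(y)+\delta r\,\bu_*(x_0+ry)
\end{equation}
satisfy
\begin{equation}\label{jet}
\partial^\beta\Big(\frac{\rho^0}{\det(\bI+\nabla\bu^0)}-\rho_-\Big)(0)=a_\beta\qquad\text{for }|\beta|<n .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Delta'$ maps the polynomials of degree at most $n+1$ onto those of degree at most $n-1$. Hence there is a linear map $\bxi=(\xi_\beta)_{|\beta|<n}\mapsto\Pi_{\bxi}$ into the polynomials with $\partial^\beta\Delta'\Pi_{\bxi}(0)=\xi_\beta$. Fix $\chi\in C_c^\infty(B_{R_0})$ equal to $1$ near $0$, and use $\psi+\chi\Pi_{\bxi}$ in place of $\psi_{\ba}$ in \eqref{data}.

The left side of \eqref{jet} is then a smooth function $\mathbf{J}(\bxi,r,\delta)$ near the origin. By \eqref{det} and Lemma \ref{lem:U}, $\mathbf{J}(0,0,\delta)=0$. The derivative of $\det\nabla'^2\psi$ in the direction $\Pi$ is
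\[
\cof\nabla'^2\psi:\nabla'^2\Pi=\sqrt{g_0}\,\Delta'\Pi+O(|y|^n).
\]
Therefore $\partial_{\bxi}\mathbf{J}(0,0,0)$ is $-\rho_-\sqrt{g_0}/(1+g_0)$ times the identity. The implicit function theorem gives a smooth solution $\bxi(\ba,r,\delta)$ of $\mathbf{J}=\ba$ with $|\bxi|\lesssim|\ba|+r$.
\end{proof}

\section{Uniform Estimates for Trapped Solutions}\label{sec:estimates}

Let $(\rho,\bu)$ be the classical solution of \eqref{R}, \eqref{data}. Let $\bX(y,t)$ be the flow of $\bu$, lifted to $\bbr^d$. Then $\partial_t^2\bX=\bff\circ\bX$, and
\[
V(y,t)\coloneqq v(\bX(y,t),t)=\frac{\rho^0(y)}{\det\nabla\bX(y,t)}-\rho_- .
\]
We also need the state that would be reached at time $1$ if all forces were switched off at time $t$:
\[
\widehat\bX=\bX+\tau\partial_t\bX,\qquad\widehat V=\frac{\rho^0}{\det\nabla\widehat\bX}-\rho_-,\qquad z_\beta(t)=\ell^{|\beta|-n}\partial^\beta\widehat V(0,t)\quad(|\beta|<n).
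\]
Note that $\partial_t\widehat\bX=\tau\partial_t^2\bX$, and that $\bz(0)=\ba$ by \eqref{jet}. For an integer $N\geq n+8$ we write $f_\beta=\partial^\beta f$ and define
\begin{equation}\label{E}
\cE=\sum_{|\beta|=N}\int_{\bbt_r}\Big(\rho|\bu_\beta|^2+\delta^2\kappa(\rho)|\nabla\rho_\beta|^2+\delta^2r^2h(\rho)\rho_\beta^2\Big)\dx+\frac{\ell^2}{\tau^2}\|\nabla^{N-1}\rho\|^2 .
\end{equation}

\begin{definition}
Let $M\geq1$ and $0\leq t_1<1$. The solution is \emph{trapped} on $[0,t_1]$ if it is classical on this interval and satisfies there
\begin{align}
\|\nabla^k\partial_t^2\bX\|_\infty&\leq\delta^{1/2}\tau^{-\gamma}\ell^{-k-3}\qquad(0\leq k\leq n+2),\tag{T1}\label{T1}\\
|\bz|&\leq\delta^{1/4},\tag{T2}\label{T2}\\
\cE^{1/2}&\leq M\ell^{4-N}.\tag{T3}\label{T3}
\end{align}
\end{definition}

Condition \eqref{T1} keeps $\det\nabla\widehat\bX$ positive, see \eqref{close} below, so that $\bz$ is well defined. The hypothesis $n(1-\gamma)\geq6$ enters through the fact that
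\begin{equation}\label{integrable}
\tau^{-\gamma}\ell^{-5}\qquad\text{and}\qquad\Gamma\coloneqq\ell\tau^{-1}+\tau^{-\frac{1+\gamma}{2}}\ell^{-1}\qquad\text{are integrable on }(0,1).
\end{equation}

\subsection{The shape of the density}
The first lemma uses only \eqref{T1} and \eqref{T2}.

\begin{lemma}\label{lem:shape}
There is $\delta_0>0$, independent of $N$ and $M$, such that for $\delta\leq\delta_0$ a trapped solution satisfies
\begin{gather}
\|\bu\|_{C^2}+\|\rho\|_{C^{n+1}}\leq C,\qquad\rho\leq\rho^*,\label{low}\\
v\approx\omega^n,\qquad\text{where }\omega(x,t)=\min\{1,\ell+|x-\bX(0,t)|\},\label{shape}\\
|\nabla^k\rho|\leq Cv\ell^{-k}\qquad(1\leq k\leq n).\label{logder}
\end{gather}
In particular $v\gtrsim\tau$. Moreover,
\begin{equation}\label{outgoing}
\ddt|\bz|^2>0\qquad\text{whenever }|\bz|=\delta^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1.} We compare the flow with free transport. We have
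\[
\bX(t)=y+t\bu^0+\int_0^t(t-t')\partial_t^2\bX(t')\,\mathrm{d}t',\qquad t-t'\leq1-t'.
\]
By \eqref{T1}, both $\tau\|\partial_t^2\bX\|_{C^{n+2}}$ and $\|\partial_t^2\bX\|_{C^2}$ are at most $C\delta^{1/2}\tau^{-\gamma}\ell^{-5}$. Thus \eqref{integrable} and Lemma \ref{lem:data} give
\begin{equation}\label{close}
\|\bX-y-t\bU\|_{C^{n+2}}+\|\widehat\bX-y-\bU\|_{C^{n+2}}+\|\partial_t\bX-\bU\|_{C^2}\lesssim\delta^{1/4}.
\end{equation}
In particular $\det\nabla\bX=1+t^2g+O(\delta^{1/4})\geq\frac14$, and likewise $\det\nabla\widehat\bX\geq\frac14$. Being a flow map, $\bX(\cdot,t)$ is a diffeomorphism. It is therefore uniformly bi-Lipschitz, and the derivatives of its inverse are bounded up to order $n+2$. This proves the norm bounds in \eqref{low}.

On $B_{R_0}$ we have $\rho^0=\rho_0(x_0)+O(r)$, and outside $B_{R_0}$ we have $g=0$. Hence
\[
V+\rho_-=\frac{\rho_0(x_0)}{1+t^2g}+O(\delta^{1/4})\ \text{ in }B_{R_0},\qquad V+\rho_-=\rho^0+O(\delta^{1/4})\ \text{ elsewhere}.
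\]
It follows that $\rho\leq\rho^*$. Fix $y_0\in(0,1)$ such that $g\geq g_0/2$ on $B_{y_0}$. Lemma \ref{lem:U} then also gives $V\approx1$ outside $B_{y_0}$.

\underline{Step 2.} We estimate $V$ in $B_{y_0}$. Put
\[
V_*=\frac{\rho_0(x_0)}{1+g}-\rho_-=\rho_-\frac{g_0-g}{1+g}.
\]
Then $V_*\approx|y|^n$ in $B_{y_0}$, so its derivatives of order less than $n$ vanish at $0$. By \eqref{close}, $\|\widehat V-V_*\|_{C^n(B_{y_0})}\lesssim\delta^{1/4}$. Taylor's formula and \eqref{T2} yield
\begin{equation}\label{Vhat}
|\widehat V-V_*|\lesssim\delta^{1/4}\Big(\sum_{k<n}\ell^{n-k}|y|^k+|y|^n\Big)\lesssim\delta^{1/4}(\tau+|y|^n).
\end{equation}
For $\theta\in[0,1]$ let $t_\theta=t+\theta\tau\in[\theta,1]$ and
\[
A_\theta=\nabla\bX+\theta\tau\nabla\partial_t\bX=\bI+t_\theta\nabla\bU+O(\delta^{1/4}).
\]
Differentiating \eqref{det} in $t$ shows $\cof(\bI+t\nabla\bU):\nabla\bU=2tg$. Consequently, in $B_{y_0}$,
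\[
V-\widehat V=\tau\rho^0\int_0^1\frac{\cof A_\theta:\nabla\partial_t\bX}{(\det A_\theta)^2}\,\mathrm{d}\theta=\tau\rho^0\Big(\int_0^1\frac{2t_\theta g}{(1+t_\theta^2g)^2}\,\mathrm{d}\theta+O(\delta^{1/4})\Big)\approx\tau .
\]
Together with \eqref{Vhat}, this gives $V\approx\tau+|y|^n$ in $B_{y_0}$ for small $\delta$. Since $\bX$ is bi-Lipschitz, \eqref{shape} follows.

On the ball of radius $\omega(x)$ around $x$ we have $0<v\lesssim\omega(x)^n$ and $|\nabla^nv|\leq C$. Interpolation on this ball gives $|\nabla^kv(x)|\lesssim\omega(x)^{n-k}$ for $k\leq n$. As $\omega\geq\ell$, we obtain \eqref{logder}.

\underline{Step 3.} We prove \eqref{outgoing}. From $\partial_t\widehat\bX=\tau\partial_t^2\bX$, \eqref{T1} and \eqref{close}, we get
\[
|\partial_t\partial^\beta\widehat V(0,t)|\lesssim\delta^{1/2}\tau^{1-\gamma}\ell^{-|\beta|-4}\qquad(|\beta|<n).
\]
Since $\tau^{-\gamma}\ell^{-4}\leq\tau^{-1}$, this implies
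\[
\dot z_\beta=\frac1\tau\Big(\Big(1-\frac{|\beta|}{n}\Big)z_\beta+O(\delta^{1/2})\Big),\qquad\text{hence}\qquad\frac\tau2\ddt|\bz|^2\geq\frac1n|\bz|^2-C\delta^{1/2}|\bz| .
\]
The right side is positive for $|\bz|=\delta^{1/4}$ and small $\delta$.
\end{proof}

From now on $\delta\leq\delta_0$. Condition \eqref{T3} extends \eqref{logder} to higher orders.

\begin{lemma}\label{lem:middle}
A trapped solution satisfies
\begin{align}
|\nabla^k\rho|\leq C_Mv\ell^{-k},\qquad\|\nabla^k\bu\|_\infty&\leq C_M\ell^{-k}&&(1\leq k\leq N-3),\label{mid1}\\
\|\nabla^k\rho\|&\leq C_Mr^{-d/2}\tau\ell^{-k}&&(k=N-2,\,N-1),\label{mid2}\\
\|\nabla^k\partial_t^2\bX\|_\infty&\leq C_M\delta\,\tau^{-\gamma}\ell^{-k-3}&&(0\leq k\leq n+2).\label{force}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{T3}, $\|\nabla^{N-1}\rho\|\leq M\tau\ell^{3-N}$. For $n\leq k\leq N-3$, Lemma \ref{lem:interp}(c) with $j=n$ and $m=N-1$ gives
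\begin{equation}\label{mid3}
\|\nabla^k\rho\|_\infty\leq C_N\big(\ell^{n-k}+M\tau\ell^{2-\frac d2-k}\big)\leq C_M\tau\ell^{-k}.
\end{equation}
Since $v\gtrsim\tau$, this and \eqref{logder} prove the first part of \eqref{mid1}. The second part follows from the same lemma with $j=0$ and $m=N$.

The case $k=N-1$ of \eqref{mid2} is clear. The case $k=N-2$ follows from
\[
\|\nabla^{N-2}\rho\|^2\leq C_N\|\nabla^{N-1}\rho\|\,\|\nabla^{N-3}\rho\|,
\]
together with \eqref{mid3} and $|\bbt_r|\approx r^{-d}$.

Let $W_0(\rho)=W(\rho)+\frac K2\rho^2$, so that $W_0''=h$. A derivative of order $k\geq1$ of $W_0'(\rho)$ is a linear combination of terms $h^{(j-1)}(\rho)\prod_{i=1}^j\partial^{\beta_i}\rho$, with $|\beta_i|\geq1$ and $\sum_i|\beta_i|=k$. By \eqref{h},
\begin{equation}\label{faa}
\Big|h^{(j-1)}(\rho)\prod_{i=1}^j\partial^{\beta_i}\rho\Big|\leq C_j\tau^{-\gamma}\prod_{i=1}^j\frac{|\partial^{\beta_i}\rho|}{v}.
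\end{equation}
Now let $k\leq n+2$, so that $k+3\leq N-3$. Using \eqref{mid1}, \eqref{faa} and Lemma \ref{lem:interp}(d), we bound the four terms of $\bff$ in turn:
\[
\|\nabla^k\bff\|_\infty\leq C_M\big(\delta\ell^{-k-2}+\delta r\ell^{-k-1}+\delta^2\ell^{-k-3}+\delta^2r^2\tau^{-\gamma}\ell^{-k-1}\big).
\]
The chain rule and \eqref{close} give \eqref{force}.
\end{proof}

\subsection{The high-order energy}
What matters in the next estimate is that the coefficient of the non-integrable factor $\tau^{-1}$ does not depend on $N$.

\begin{lemma}\label{lem:top}
There is $A>0$, independent of $N$ and $M$, such that a trapped solution satisfies
\begin{equation}\label{top}
\ddt\cE\leq2\Big(\frac A\tau+C_N\Gamma\Big)\cE+C_M\delta^2\tau^{-\gamma}\ell^{-N-1}\cE^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\cD=\delta\|\nabla^{N+1}\bu\|^2$. We use repeatedly \eqref{low}, the bound $h\geq1$, and
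\begin{equation}\label{control}
\|\nabla^N\bu\|+\delta\|\nabla^{N+1}\rho\|+\delta r\|h^{1/2}\nabla^N\rho\|\leq C_N\cE^{1/2}.
\end{equation}

\underline{Step 1.} We differentiate the equations. For $|\beta|=N$,
\begin{align}
D_t\rho_\beta+\Div(\rho\bu_\beta)&=R_\beta,\label{diff1}\\
D_t\bu_\beta&=\delta\rho^{-1}\Div S(\rho,\bbd\bu_\beta)+\delta^2\nabla\big(\Div(\kappa\nabla\rho_\beta)-r^2h\rho_\beta+L_\beta\big)+G_\beta+P_\beta,\label{diff2}
\end{align}
where
\begin{align*}
R_\beta&=-\rho_\beta\Div\bu-\sum_{0<\beta'<\beta}\binom{\beta}{\beta'}\Div(\rho_{\beta'}\bu_{\beta-\beta'}),\\
L_\beta&=\partial^\beta\cK(\rho)-\Div(\kappa\nabla\rho_\beta),\\
G_\beta&=-[\partial^\beta,\bu\cdot\nabla]\bu+\delta\big(\partial^\beta(\rho^{-1}\Div S(\rho,\bbd\bu))-\rho^{-1}\Div S(\rho,\bbd\bu_\beta)\big)\\
&\qquad-\delta r^2b\,\partial^\beta(\rho^{-1}\bbq\bu)+\delta^2r^2K\nabla\rho_\beta,\\
P_\beta&=-\delta^2r^2\nabla\big(\partial^\beta W_0'(\rho)-h\rho_\beta\big).
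\end{align*}

\underline{Step 2.} We estimate the regular remainders. The terms $R_\beta$ and $[\partial^\beta,\bu\cdot\nabla]\bu$ are sums of products of two derivatives, each of positive order, with total order $N+1$. The terms $\nabla R_\beta$, $L_\beta$ and the viscous difference in $G_\beta$ are sums of products of at least two such derivatives, with total order $N+2$ and bounded coefficients. We apply Lemma \ref{lem:interp}(b) with $m=N$ to the first group and with $m=N+1$ to the second. Parts (a) and (d) of that lemma give
\[
\|\partial^\beta(\rho^{-1}\bbq\bu)\|\leq C_N\big(\|\nabla^N\bu\|+r^{-1}\|\nabla^N\rho\|\big).
\]
In view of \eqref{control}, we obtain
\begin{equation}\label{rem1}
\delta r\|R_\beta\|+\delta\|L_\beta\|\leq C_N\cE^{1/2},\qquad\delta\|\nabla R_\beta\|+\|G_\beta\|\leq C_N(\cE^{1/2}+\cD^{1/2}).
\end{equation}

\underline{Step 3.} We estimate the singular remainder. The term $P_\beta$ is $\delta^2r^2$ times a linear combination of the products in \eqref{faa}, with $j\geq2$ and total order $N+1$. If one factor has order $N$, then $j=2$. By \eqref{h} and \eqref{logder}, such a term is bounded pointwise by
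\[
\delta^2r^2|h'||\nabla\rho||\nabla^N\rho|\lesssim\tau^{-\frac{1+\gamma}{2}}\ell^{-1}\,\delta r\,h^{1/2}|\nabla^N\rho| .
\]
In every other product all orders are at most $N-1$, and at most one exceeds $N-3$. We estimate that factor, if present, in $L^2$ by \eqref{mid2} and $v\gtrsim\tau$. The other factors are estimated pointwise by \eqref{mid1}. If there is no such factor, we use $|\bbt_r|^{1/2}\approx r^{-d/2}$. In both cases the $L^2$ norm of the product is at most $C_Mr^{-d/2}\tau^{-\gamma}\ell^{-N-1}$. Since $r^{2-d/2}\leq1$,
\begin{equation}\label{rem2}
\|P_\beta\|\leq C_N\Gamma\cE^{1/2}+C_M\delta^2\tau^{-\gamma}\ell^{-N-1}.
\end{equation}

\underline{Step 4.} We test \eqref{diff2} with $\rho\bu_\beta$ and use \eqref{Korn} and \eqref{diff1}. This gives
\[
\frac12\ddt\int\rho|\bu_\beta|^2\dx+\delta\inf\eta\,\|\nabla\bu_\beta\|^2\leq I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\delta^2\int(D_t\rho_\beta-R_\beta)\Div(\kappa\nabla\rho_\beta)\dx,\qquad I_2=-\delta^2r^2\int(D_t\rho_\beta-R_\beta)h\rho_\beta\dx,\\
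I_3&=\int\big(\rho\bu_\beta\cdot(G_\beta+P_\beta)-\delta^2\Div(\rho\bu_\beta)L_\beta\big)\dx .
\end{align*}
In $I_1$ we integrate by parts and commute $\nabla$ with $D_t$. Since $\nabla\bu$ and $D_t\kappa=-\kappa'\rho\Div\bu$ are bounded, \eqref{rem1} gives
\[
I_1\leq-\frac{\delta^2}{2}\ddt\int\kappa|\nabla\rho_\beta|^2\dx+C_N(\cE+\cE^{1/2}\cD^{1/2}).
\]
Next,
\[
I_2=-\frac{\delta^2r^2}{2}\ddt\int h\rho_\beta^2\dx+\frac{\delta^2r^2}{2}\int(h-\rho h')(\Div\bu)\rho_\beta^2\dx+\delta^2r^2\int hR_\beta\rho_\beta\dx .
\]
By \eqref{h} and Lemma \ref{lem:shape}, we have $|(h-\rho h')\Div\bu|\leq A_1h/\tau$, with $A_1$ independent of $N$ and $M$. Thus the second terms, summed over $\beta$, are at most $A_1\cE/(2\tau)$. The third term is at most
\[
\|h^{1/2}\|_\infty\;\delta r\|R_\beta\|\;\delta r\|h^{1/2}\rho_\beta\|\leq C_N\tau^{-\frac{1+\gamma}{2}}\cE\leq C_N\Gamma\cE .
\]
Finally, \eqref{rem1} and \eqref{rem2} give
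\[
I_3\leq C_N(\Gamma\cE+\cE^{1/2}\cD^{1/2})+C_M\delta^2\tau^{-\gamma}\ell^{-N-1}\cE^{1/2}.
\]

\underline{Step 5.} It remains to treat the last term of \eqref{E}. For $|\beta|=N-1$, the function $D_t\rho_\beta$ is a sum of products of $\nabla^i\rho$ and $\nabla^j(\nabla\bu)$ with $i+j=N-1$. Lemma \ref{lem:interp}(a), applied to $\rho$ and $\nabla\bu$, gives
\[
\|D_t\rho_\beta\|\leq C_N\big(\|\nabla^{N-1}\rho\|+\|\nabla^N\bu\|\big).
\]
Therefore
\[
\ddt\Big(\frac{\ell^2}{\tau^2}\|\nabla^{N-1}\rho\|^2\Big)\leq\Big(\frac2\tau+C_N+C_N\frac\ell\tau\Big)\cE .
\]
We add all these inequalities and absorb $\cD$ by Young's inequality. Since $\Gamma\geq1$, this yields \eqref{top} with $A=1+A_1/2$.
\end{proof}

\begin{lemma}\label{lem:improve}
There are $N$, $M$ and $\delta>0$ with the following property for all $r\leq\delta$ and $\ba\in\mathcal{B}$. The conditions \eqref{T1}--\eqref{T3} hold at $t=0$. On every interval $[0,t_1]$ on which the solution is trapped, \eqref{T1} and \eqref{T3} hold with their right sides halved.
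\end{lemma}

\begin{proof}
Fix $N\geq\max\{n+8,nA+4\}$. For $k\geq2$, the derivatives of order $k$ of $\rho_0(x_0+r\,\cdot)$ and $\bu_*(x_0+r\,\cdot)$ have $L^2(\bbt_r)$ norms at most $C_kr^{k-d/2}\leq C_k$. Hence $\cE(0)\leq C_N$. Also $\|\bff(0)\|_{C^{n+2}}\lesssim\delta$ and $\bz(0)=\ba$. So the three conditions hold at $t=0$ if $M$ is large and $\delta$ is small.

By \eqref{top}, the function $Y=\tau^A\cE^{1/2}$ satisfies
\[
Y'\leq C_N\Gamma Y+C_M\delta^2\,\big(\tau^A\ell^{4-N}\big)\,\tau^{-\gamma}\ell^{-5}.
\]
Since $N-4\geq nA$, the factor $\tau^A\ell^{4-N}$ is at least $1$ and nondecreasing in $t$. Gr\"onwall's inequality and \eqref{integrable} give
\[
\cE^{1/2}\leq(C_N+C_M\delta^2)\,\ell^{4-N}.
\]
We choose $M\geq4C_N$, and then $\delta$ so small that $C_M\delta^2\leq M/4$. This improves \eqref{T3}. By \eqref{force}, a further reduction of $\delta$ improves \eqref{T1}.
\end{proof}

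\section{Finite-Time Blow-up: Proof of Theorem \ref{thm:main}}\label{sec:blowup}

Fix $N,M,\delta$ as in Lemma \ref{lem:improve}, and fix $r\leq\delta$.

\begin{lemma}\label{lem:shoot}
There is $\ba\in\mathcal{B}$ for which the solution is trapped on $[0,t_1]$ for every $t_1<1$.
\end{lemma}

\begin{proof}
Let $t^*(\ba)$ be the supremum of those $t_1$ for which the solution is trapped on $[0,t_1]$. Suppose that $t^*(\ba)<1$ for all $\ba\in\mathcal{B}$.

Up to time $t^*$, Lemma \ref{lem:shape} keeps $\rho$ in a compact subset of $(\rho_-,\rho_+)$, and \eqref{T3} bounds $(\rho,\bu)$ in $H^{N+1}\times H^N$. By Lemma \ref{lem:local}, the solution is classical beyond $t^*$. It is trapped on $[0,t^*]$ by continuity. By Lemma \ref{lem:improve}, conditions \eqref{T1} and \eqref{T3} hold strictly on a slightly longer interval. Hence $|\bz(t^*)|=\delta^{1/4}$. By \eqref{outgoing}, we have $|\bz|<\delta^{1/4}$ on $[0,t^*)$, and $|\bz|>\delta^{1/4}$ just after $t^*$.

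These strict inequalities persist under small changes of $\ba$, on compact time intervals not containing $t^*$, because the solution depends continuously on $\ba$. The same is true of the strict forms of \eqref{T1} and \eqref{T3} on an interval that extends past $t^*$. Thus $t^*$ is continuous on $\mathcal{B}$, and so is the map
\[
\mathcal{B}\to\partial\mathcal{B},\qquad\ba\mapsto\bz(t^*(\ba)).
\]
For $\ba\in\partial\mathcal{B}$, \eqref{outgoing} gives $t^*=0$, and then $\bz(t^*)=\ba$. We have obtained a continuous retraction of a closed ball onto its boundary, which contradicts Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Take $\ba$ from Lemma \ref{lem:shoot}. By \eqref{shape}, $\min v\approx\tau$, so the life span of the rescaled solution is exactly $1$.

By \eqref{low}, \eqref{T1} and \eqref{integrable}, the derivatives $\partial_t\rho$ and $\partial_t\bu$ belong to $L^1(0,1;L^\infty)$. Interpolation with \eqref{low} shows that $(\bu,\rho)$ converges in $C^1\times C^n$ as $t\to1$. The point $\bX(0,t)$ has a limit $\bX_*$, and $|\bX(0,t)-\bX_*|\lesssim\tau$. Hence \eqref{shape} becomes
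\[
v\approx\min\{1,\tau+|x-\bX_*|^n\}.
\]
Moreover, by \eqref{close},
\[
\Div\bu(\bX(0,t),t)=\frac{\partial_t\det\nabla\bX}{\det\nabla\bX}(0,t)=\frac{2tg_0}{1+t^2g_0}+O(\delta^{1/4}).
\]
The limit as $t\to1$ is positive, provided $\delta$ was chosen small enough.

In the original variables we have $T=\delta r^2$, $x_*=x_0+r\bX_*$ and
\[
\bw_r(x)=\frac{1}{\delta r}\,(\nabla^\perp\psi_{\ba})\Big(\frac{x-x_0}{r}\Big).
\]
Since $\delta$ is independent of $r$, the field $\bw_r$ satisfies \eqref{vortex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction} and Theorem \ref{thm:K}, only (iii) remains. We work in the original variables and allow constants to depend on $r$. By (ii), $\mu_p$ and $\Delta\phi$ are bounded. For the potential \eqref{FH}, part (i) gives
\begin{equation}\label{Fprime}
F'(\phi)=-\frac\vartheta2\log\big(T-t+|x-x_*|^n\big)+O(1).
\end{equation}
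The formula for $p$ now follows from \eqref{pressure}.

By (ii), all terms of the momentum equation in \eqref{K} other than $\partial_t\bu$ and $\nabla W'(\rho)$ are bounded. Thus
\[
\partial_t\bu=\frac{1+\alpha}{\alpha}\nabla F'(\phi)+O(1).
\]
From \eqref{logder} we get $\|\nabla F'(\phi)\|_\infty\lesssim(T-t)^{-1/n}$. Conversely, fix $L$ large. By \eqref{Fprime}, for $t$ near $T$ the values of $F'(\phi)$ at $x_*$ and at a point at distance $L(T-t)^{1/n}$ differ by at least $1$. This gives the matching lower bound.
\end{proof}

\section{Loss of Strong Solvability: Proofs of Theorems \ref{thm:cont} and \ref{thm:LT}}\label{sec:cont}

At time $T$ the flow is still removing mass from a ball of radius $\lambda$ around $x_*$ at a rate of order $\lambda^d$. The excess of $\rho$ over $\rho_-$ in this ball is only of order $\lambda^{n+d}$. Any continuation must therefore stop the outflow within a time of order $\lambda^n$. The next lemma quantifies this, using only conservation of mass.

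\begin{lemma}\label{lem:impact}
Let $T'>T$. Let $\rho\in L^\infty(\bbt^d\times(0,T'))$ and $\bu\in L^\infty(0,T';L^2)$ satisfy $\rho\geq\rho_-$ and $\partial_t\rho+\Div(\rho\bu)=0$ in distributions. Assume that they agree on $(0,T)$ with the solution of Theorem \ref{thm:K}. If $q>1$, $k\in\mathbb{N}_0$ and $n(1-\frac1q)>k+1+\frac d2$, then
\[
\partial_t(\rho\bu)\notin L^q(0,T';H^{-k}).
\]
\end{lemma}

\begin{proof}
Suppose the contrary. Take $\chi\in C_c^\infty(B_1)$ with $\chi\geq0$ and $\int\chi=1$. For small $\lambda>0$ put
\[
\chi_\lambda(x)=\chi\Big(\frac{x-x_*}{\lambda}\Big),\qquad I(t)=\int_{\bbt^d}(\rho-\rho_-)\chi_\lambda\dx\geq0 .
\]
Then $I'=\int\rho\bu\cdot\nabla\chi_\lambda\dx$ and $I''=\langle\partial_t(\rho\bu),\nabla\chi_\lambda\rangle$. So $I\in W^{2,q}(0,T')\subset C^1([0,T'])$, and $I(T)$, $I'(T)$ can be computed as limits from the left.

Since $\nabla\rho(x_*,T)=0$, we have
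\[
2a\coloneqq\Div(\rho\bu)(x_*,T)=\rho_-\Div\bu(x_*,T)>0 .
\]
Hence $I(T)\leq C_1\lambda^{n+d}$ and $I'(T)\leq-a\lambda^d$ for small $\lambda$. Let $s=2C_1\lambda^n/a$. Taylor's formula gives
\[
0\leq I(T+s)\leq C_1\lambda^{n+d}-as\lambda^d+s\int_T^{T+s}|I''|\,\mathrm{d}t .
\]
By H\"older's inequality,
\[
\frac a2\lambda^d\leq\int_T^{T+s}|I''|\,\mathrm{d}t\leq Cs^{1-\frac1q}\|\nabla\chi_\lambda\|_{H^k}\leq C\lambda^{n(1-\frac1q)+\frac d2-1-k}.
\]
This is impossible as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
(i) Suppose that a strong solution exists on $[0,T']$. By \eqref{strong}, $\phi\in C([0,T'];H^2)$ is continuous. Let $t_1\leq T$ be the supremum of the times up to which it agrees with the classical solution. If $t_1<T$, then $\phi$ stays away from $\pm1$ on some interval $[t_1,t_2]$ with $t_1<t_2<T$. By Lemmas \ref{lem:reduction} and \ref{lem:unique}, the two solutions agree on this interval, a contradiction. Hence $t_1=T$.

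Since $\partial_t\rho\in L^2(0,T';L^6)$ and $\bu\in L^\infty(0,T';L^6)$, we have $\partial_t(\rho\bu)\in L^2(0,T';L^2)$. This contradicts Lemma \ref{lem:impact} with $q=2$ and $k=0$, because $n\geq6>d+2$.

(ii) For a weak solution, $\mu_p$ and $\Delta\phi$ lie in $L^2(0,T';L^2)$. By \eqref{model-4}, if one of $p$, $\mu$, $F'(\phi)$ belongs to $L^q(0,T';L^1)$, then all three do. In that case \eqref{model-1} and \eqref{capillary} show that $\partial_t(\rho\bu)$ is the divergence of a tensor in $L^q(0,T';L^1)$. As $L^1\hookrightarrow H^{-2}$, we get $\partial_t(\rho\bu)\in L^q(0,T';H^{-3})$. The continuity equation follows from \eqref{model-2} and \eqref{model-3}, so this contradicts Lemma \ref{lem:impact} with $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
The blow-up statement follows from Lemma \ref{lem:reduction} and Theorem \ref{thm:K}. If $c$ has the regularity \eqref{strong} and $|c|\leq1$, then $\rho=(b_0+b_1c)^{-1}$ has the same regularity, and $\rho\geq\rho_-$. The proof of Theorem \ref{thm:cont}(i) therefore applies without change.
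\end{proof}

\appendix
\section{Technical Tools}

\subsection{Inequalities on large tori}

\begin{lemma}\label{lem:interp}
Let $m\geq2$ and $0<r\leq1$. The following estimates hold on $\bbt_r$, with constants independent of $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k_1+\dots+k_j=m$, then
\[
\Big\|\prod_i|\nabla^{k_i}f_i|\Big\|\leq C\sum_i\|\nabla^mf_i\|\prod_{l\neq i}\|f_l\|_\infty .
\]
\item If $j\geq2$, $k_i\geq1$, $k_1+\dots+k_j=m+1$ and $\|f_i\|_{W^{1,\infty}}\leq L$, then
\[
\Big\|\prod_i|\nabla^{k_i}f_i|\Big\|\leq C(L)\sum_i\|\nabla^mf_i\| .
\]
\item If $0<\ell\leq1$ and $0\leq j\leq k\leq m-2$, then
\[
\|\nabla^kf\|_\infty\leq C\big(\ell^{j-k}\|\nabla^jf\|_\infty+\ell^{m-k-\frac d2}\|\nabla^mf\|\big).
\]
\item For $k\geq0$, $\|\nabla^k\bbq\bv\|\leq\|\nabla^k\bv\|$ and $\|\nabla^k\bbq\bv\|_\infty\leq Cr^{-1}\|\nabla^{k+1}\bv\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
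The Gagliardo--Nirenberg inequality
\[
\|\nabla^kf\|_{L^{2m/k}}\leq C\|f\|_\infty^{1-\frac km}\|\nabla^mf\|^{\frac km},\qquad0\leq k\leq m,
\]
holds on $\bbt^d$. It is invariant under dilations, so it holds on $\bbt_r$ with the same constant. H\"older's and Young's inequalities give (a).

For (b), we apply this inequality to $f_i$, and also to $\nabla f_i$ with $m-1$ in place of $m$. Interpolating between the two results, we find
\[
\|\nabla^{k_i}f_i\|_{L^{2/\theta_i}}\leq C(L)\|\nabla^mf_i\|^{\theta_i}\qquad\text{for }\frac{k_i-1}{m-1}\leq\theta_i\leq\frac{k_i}{m}.
\]
The lower endpoints have sum $\frac{m+1-j}{m-1}\leq1$, and the upper endpoints have sum greater than $1$. We choose the $\theta_i$ with sum $1$ and use H\"older's inequality.

For (c), we split $f$ smoothly at frequency $1/\ell$. Bernstein's inequality bounds the low frequencies. The high frequencies are bounded by the Cauchy--Schwarz inequality and
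\[
r^d\sum_{\zeta\in r\mathbb{Z}^d,\ |\zeta|\geq1/\ell}|\zeta|^{2(k-m)}\leq C\ell^{2(m-k)-d}.
\]

The first part of (d) is Plancherel's theorem. The second follows by rescaling the estimate $\|\bbq\bv\|_\infty\leq C\|\nabla\bbq\bv\|_{L^4}\leq C\|\nabla\bv\|_\infty$ on $\bbt^d$.
\end{proof}

\subsection{Local solvability and uniqueness}
Local well-posedness of Korteweg systems is standard, cf.\ \cite{Kotschote} and, for the models considered here, \cite{Abels2012,FFHL2024}. We record the periodic version that we need. Put $Y^k=H^{k+1}(\bbt^d)\times H^k(\bbt^d)^d$.

\begin{lemma}\label{lem:local}
Let Assumption \ref{ass:K} hold. Smooth data with $\rho_-<\rho_0<\rho_+$ generate a unique maximal classical solution of \eqref{K}, defined on $[0,T_{\max})$. If $T_{\max}<\infty$ and $\rho$ stays in a compact subset of $(\rho_-,\rho_+)$, then $(\rho,\bu)$ is unbounded in $Y^4$. For $k\geq3$ and $T_1<T_{\max}$, all smooth data sufficiently close in $Y^k$ generate solutions on $[0,T_1]$, and these depend continuously on the data in $C([0,T_1];Y^k)$.
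\end{lemma}

\begin{proof}
Write \eqref{K} for $Z=(\rho,\bu)$ as $\partial_tZ+\mathcal{A}(\rho)Z=\mathcal{N}(Z)$, where
\[
\mathcal{A}(\rho)(\sigma,\bv)=\Big(\rho\Div\bv,\ -\kappa(\rho)\nabla\Delta\sigma-\frac{\eta(\rho)}{\rho}\big(\Delta\bv+\tfrac13\nabla\Div\bv\big)\Big).
\]
Let $k\geq3$ and $\mathcal{O}^k=\{Z\in Y^k:\rho_-<\rho<\rho_+\}$. Since $H^{k-1}$ is an algebra, $\mathcal{A}$ and $\mathcal{N}$ are locally Lipschitz from $\mathcal{O}^k$ into $\mathcal{L}(Y^{k+1},Y^{k-1})$ and $Y^{k-1}$, respectively.

For constant $\rho$ and in the Fourier variables $(|\zeta|\hat\sigma,\hat\bv)$, the symbol of $\mathcal{A}(\rho)$ is $|\zeta|^2$ times a matrix. Its eigenvalues are $\eta/\rho$ and the two roots of
\[
\lambda^2-\frac{4\eta}{3\rho}\lambda+\kappa\rho=0 .
\]
All have positive real part. By Plancherel's theorem, $\mathcal{A}(\rho)$ has maximal $L^2$-regularity on bounded time intervals. The usual localization and perturbation argument extends this to variable $\rho\in H^{k+1}$, for both pairs $(Y^{k-1},Y^{k+1})$ and $(Y^k,Y^{k+2})$.

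We now use \cite[Theorem 5.1.1]{PS}. Under these Lipschitz and maximal regularity hypotheses, it provides for each point of $\mathcal{O}^k$ a neighborhood and a time $T_0>0$ with the following property. All data in the neighborhood generate unique solutions in
\[
H^1(0,T_0;Y^{k-1})\cap L^2(0,T_0;Y^{k+1})\subset C([0,T_0];Y^k),
\]
which depend on the data in a Lipschitz way.

For such a solution, $\mathcal{N}(Z)\in L^2(0,T_0;Y^k)$. If the data lie in $Y^{k+1}$, the linear theory for $\partial_t+\mathcal{A}(\rho(t))$ raises $k$ by one on the same interval. Hence smooth data give classical solutions, and $T_{\max}$ does not depend on $k$. The existence time is uniform on compact subsets of $\mathcal{O}^k$. This gives the continuous dependence. It also gives the continuation criterion, since $Y^4$ embeds compactly in $Y^3$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(\bar\rho,\bar\bu)$ be a classical solution of \eqref{K} on $[t_1,t_2]$. Let $(\rho,\bu)$ be a solution with the regularity \eqref{strong} on this interval, with $\rho$ taking values in a compact subset of $(\rho_-,\rho_+)$. If the two solutions agree at $t_1$, then they agree on $[t_1,t_2]$.
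\end{lemma}

\begin{proof}
The differences $\sigma=\rho-\bar\rho$ and $\bv=\bu-\bar\bu$ satisfy
\begin{align*}
\partial_t\sigma+\Div(\sigma\bar\bu)&=-\Div(\rho\bv),\\
\rho D_t\bv&=\Div S(\rho,\bbd\bv)+\rho\nabla\big(\Div(\kappa(\rho)\nabla\sigma)+L\big)+G .
\end{align*}
Here $L=\cK(\rho)-\cK(\bar\rho)-\Div(\kappa(\rho)\nabla\sigma)-W'(\rho)+W'(\bar\rho)$, and $G$ collects the remaining terms. Since $(\bar\rho,\bar\bu)$ is smooth,
\[
|L|\leq C(1+|\nabla\rho|)(|\sigma|+|\nabla\sigma|),\qquad\|G\|\leq C(\|\bv\|+\|\sigma\|_{H^1}).
\]
Also $\|\Div(\rho\bv)\|\leq C\|\bv\|_{H^1}$, because $\nabla\rho$ is bounded in $L^6$.

We test the first equation with $\sigma$ and the second with $\bv$. In the leading capillary term we replace $\Div(\rho\bv)$ by means of the first equation. This produces $-\frac12\ddt\int\kappa(\rho)|\nabla\sigma|^2\dx$, terms of size $\|\sigma\|_{H^1}^2$, and
\[
\frac12\int\kappa'(\rho)(\partial_t\rho+\bar\bu\cdot\nabla\rho)|\nabla\sigma|^2\dx\leq C\|\bv\|_{H^1}\|\nabla\sigma\|_\infty\|\nabla\sigma\|+C\|\nabla\sigma\|^2 .
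\]
In the last step we used $\partial_t\rho+\bar\bu\cdot\nabla\rho=-\Div(\rho\bv)-\rho\Div\bar\bu$. By \eqref{Korn} and Young's inequality,
\[
\ddt\int\big(\rho|\bv|^2+\kappa(\rho)|\nabla\sigma|^2+\sigma^2\big)\dx\leq C\big(1+\|\nabla\rho\|_\infty^2\big)\big(\|\bv\|^2+\|\sigma\|_{H^1}^2\big).
\]
Since $\rho\in L^2(t_1,t_2;H^3)$, the coefficient is integrable in time, and Gr\"onwall's inequality finishes the proof.
\end{proof}

\end{document}
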